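\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Law}{Law}

\title{Nearly Optimal Sampling Algorithms for\\ Planar Earth Mover's Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples are needed to approximate the Earth Mover's Distance (EMD) between two unknown distributions on the unit square? The empirical distributions have error of order $\sqrt{\log n/n}$ in the worst case, and the logarithm is necessary for learning. We show that it is not necessary for approximating the distance. For every $0<\gamma\le1/2$ there is an estimator with expected error at most $\gamma\cdot EMD+(\gamma^{-1}\log\log n)^{O(1)}/\sqrt n$, with no assumption on the distributions. Consequently, tolerant closeness testing in the plane takes $\eps^{-2}(\log\log\frac1\eps)^{O(1)}$ samples, which is optimal up to the doubly logarithmic factor. Approximating an unknown distance $W$ within a fixed factor $1\pm\gamma$ takes $W^{-2}(\log\log\frac1W)^{\Theta(1)}$ samples. Up to the power of $\log\log$, both problems are as easy in the plane as on two points.
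\end{abstract}

\section{Introduction}

A basic task in distribution testing is to decide from samples how far apart two distributions are. When the domain is geometric, a natural measure is the Earth Mover's Distance (EMD), or $1$-Wasserstein distance: the least cost of moving one distribution onto the other. The plane is a central case, since images and spatial data live there.

Do Ba, Nguyen, Nguyen and Rubinfeld~\cite{DNNR} introduced this problem to property testing. On $[0,\Delta]^2$ they distinguish $p=q$ from $EMD(p,q)>\eps$ with $\tilde O((\Delta/\eps)^2)$ samples, and a biased coin shows that $\Omega((\Delta/\eps)^2)$ are needed. Deng, Li and Wu~\cite{DLW} later treated identity testing in other metrics. Exact equality is a fragile hypothesis, however. One would rather have a \emph{tolerant} tester~\cite{PRR}, which also accepts nearby distributions, or an approximation of the distance itself. Tolerance is often expensive. For the $\ell_1$ distance it raises the sample complexity to within a logarithmic factor of learning~\cite{VV,CJKL}, and estimating EMD in dimension $d\ge3$ is similarly almost as hard as learning~\cite{Liang,NWR}.

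The plane is the critical dimension, where the sampling errors at all $\log n$ scales have the same size. They add up to the error $\sqrt{\log n/n}$ of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT,BL}; see~\cite{HWWM} for the constant. No way of learning the distributions avoids this logarithm~\cite{PMK}. To our knowledge, the best bound for tolerant testing or approximation has remained the $O((\Delta/\eps)^2\log(\Delta/\eps))$ samples used by the empirical distributions, against the coin lower bound. For instance, the distance-dependent rates of Kato and Wang~\cite{KW} leave a logarithmic gap in this case.

We show that the coin is essentially the hardest instance. Let $p,q$ be arbitrary distributions on $[0,\Delta]^2$, under any fixed norm, and let $W=EMD(p,q)$. For fixed $\gamma>0$, we can
\begin{itemize}
\item estimate $W$ from $n$ samples with expected error $\gamma W+\Delta(\log\log n)^{O(1)}/\sqrt n$ (Theorem~\ref{thm:main}),
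\item distinguish $W\le\eps$ from $W\ge(1+\gamma)\eps$ with $(\Delta/\eps)^2(\log\log\frac\Delta\eps)^{O(1)}$ samples (Theorem~\ref{thm:test}), and
\item find a $(1\pm\gamma)$-approximation of any $W>0$, with no prior bound on it, using $(\Delta/W)^2(\log\log\frac\Delta W)^{O(1)}$ samples (Theorem~\ref{thm:seq}).
\end{itemize}
The dependence on $1/\gamma$ is polynomial. In the last item, one factor of $\log\log$ is necessary (Theorem~\ref{thm:lower}). These are bounds on sample complexity: the estimator comes from the minimax theorem, and we make no claim about its running time. We also leave open whether the tester needs any $\log\log$ factor, and whether the term $\gamma W$ can be removed.

The idea is that the part of $p-q$ which the samples miss is small at each scale. If it is routed by a linear rule, the resulting flow at a point is a sum of many small terms. It is therefore nearly Gaussian, with a covariance that the samples do reveal. The estimator is the value of a dynamic program that may change its linear rule only $(\log\log n)^{O(1)}$ times as it descends through the scales. The main work is to show that such rules compete with the optimal flow, which depends on the unknown data in an arbitrary way.

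Several ingredients are borrowed. Routing by an elliptic equation is standard in random matching~\cite{AST,BL}, and the second-order picture is that of small-amplitude homogenization~\cite{Tartar}. Lemma~\ref{lem:decor} is a variant of the pinning lemma~\cite{Montanari,RT}. We also use Lindeberg's method with an auxiliary Gaussian, as in the martingale central limit theorem~\cite{Bolthausen}.

\section{Preliminaries}

\subsection{Earth Mover's Distance}

Fix a norm $\|\cdot\|$ on $\R^2$, on which constants may depend. We write $|\cdot|$ for the Euclidean norm and for area, $\av wQ$ for the average of $w$ over $Q$, and $\|w\|_1=\int|w|$. For matrices, $X:B=\tr(X^TB)$. The Euclidean EMD between laws of random vectors is denoted by $W_1$.

\begin{definition}
Let $g$ be a bounded, compactly supported function with integral zero. Let $\|g\|_*$ be the supremum of $\int ug$ over $1$-Lipschitz $u$. A \emph{flow for $g$} is an integrable, compactly supported vector field $w$ with $\dv w=g$. Its \emph{cost} is $\int\|w\|$. A \emph{circulation in $Q$} is a flow for $0$ that vanishes outside $Q$.
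\end{definition}

For densities, $EMD(p,q)=\|p-q\|_*$. Beckmann's formula says that $\|g\|_*$ is the infimum of the costs of flows for $g$. If $g$ is supported in the interior of a square, flows in that square suffice~\cite[Ch.~4]{San}.

Until the end of Section~\ref{sec:analysis} we use the following setting, to which the proof of Theorem~\ref{thm:main} reduces the general case. Let $n=4^J$ with $J$ large. The densities $p,q$ are supported on $[\frac14,\frac34]^2\subset Q_0=[0,1]^2$ and are constant on dyadic \emph{cells} of side $2^{-J}$. The pair $(p,q)$ is drawn from a known, finitely supported prior. We record only the cells of the samples, so the probability space is countable. Put
\[
f=\sqrt n\,(p-q),\qquad A=\E\|f\|_*,\qquad \ell=\lceil\log_2J\rceil,\qquad r=2\ell^2,\qquad R=2^r,
\]
and fix an integer $K$ with $\ell\le K\le J$. We use two shorthands.
\begin{itemize}
\item $[a]$ denotes a quantity bounded by $O(K^aA)+K^{O(1)}$. Our goal is to estimate $\|f\|_*$ with expected error $[-1]$.
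\item A quantity is \emph{negligible}, written $\negl$, if it is $J^{-\omega(1)}$, uniformly in the prior, in $K$ and in the squares involved. An example is $J^{O(1)}R^{-1/4}$.
\end{itemize}

\subsection{Properties of flows}

Fix an orthonormal basis of compactly supported $C^2$ tensor wavelets with at least four vanishing moments. A wavelet $\psi_c$ of scale $j\ge0$ is attached to a dyadic square $I_c$ of side $2^{-j}$, and $\|\psi_c\|_*=O(|I_c|)$. We consider only wavelets whose support meets $[\frac14,\frac34]^2$.

Let $\Lambda=K^6$. Let $\D$ consist of the identity $I$ and the matrices $X+I/\Lambda$, where $X$ runs over a $\Lambda^{-3}$-net of the positive semidefinite $2\times2$ matrices of trace one. Put $m=2|\D|=\Theta(\Lambda^6)$. Each $D\in\D$ gives a way of routing a wavelet, namely as an electrical current with resistance matrix $D$. Below, $C_D=\Lambda^{O(1)}$ and $C_I=O(1)$.

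\begin{lemma}\label{lem:resp}
Let $\psi_c$ have scale $j$, and put $\varpi(x)=(1+2^j\,\mathrm{dist}(x,I_c))^{-1}$. For each $D\in\D$ there is a flow $\zeta_{c,D}$ for $\psi_c$, with integral zero and supported within distance $2\sqrt R\,2^{-j}$ of $I_c$, such that
\[
|\zeta_{c,D}|+2^{-j}|\nabla\zeta_{c,D}|\le C_D\varpi^5,\qquad |D\zeta_{c,D}-\nabla u|\le C_DR^{-1}\varpi^3
\]
for some $u\in C^1$.
\end{lemma}

\begin{proof}
Let $u$ be the Newtonian potential solving $\dv(D^{-1}\nabla u)=\psi_c$. Expanding the fundamental solution against the vanishing moments gives the first bound for $D^{-1}\nabla u$. Outside a disc containing the support of $\psi_c$, this field has no divergence and no net flux. So it equals $\nabla^\perp u'$ there, with $|u'|\le C_D2^{-j}\varpi^4$. Cut $u'$ off smoothly between distances $\sqrt R\,2^{-j}$ and $2\sqrt R\,2^{-j}$. Finally, $\int\zeta_{c,D}=-\int x\psi_c=0$.
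\end{proof}

\begin{lemma}\label{lem:cz}
Suppose $|h_c|\le\min(|\int g\psi_c|,J^{O(1)})$ for the wavelets of scales $2r\le j\le J$. Then
\[
\Big\|\sum_ch_c\zeta_{c,D}\Big\|_1\le1+O(C_D\,\ell\,\|g\|_*).
\]
\end{lemma}

\begin{proof}
Let $w$ be a flow for $g$. The sum equals $\sum_c\epsilon_c(\int w\cdot\nabla\psi_c)\zeta_{c,D}$ with $|\epsilon_c|\le1$. The families $2^{-j}\nabla\psi_c$ and $2^j\zeta_{c,D}$ have mean zero and the size, decay and smoothness of vaguelettes. Hence this operator on $w$ is bounded on $L^2$ and has a Calder\'on--Zygmund kernel, so it is of weak type $(1,1)$, with constant $O(C_D)$~\cite[Chs.~7--8]{MC}. The sum is supported in $Q_0$ and bounded by $J^{O(1)}$. Integrate the weak bound from $1$ to $J^{O(1)}$.
\end{proof}

The next lemma says that a divergence-free field whose averages hardly change under subdivision is nearly a constant plus a circulation.

\begin{lemma}\label{lem:local}
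Let a square $Q$ be divided into equal dyadic subsquares $Q'$ of relative side at most $1/R$. Let $\omega$ be integrable and divergence-free on $Q$. Put $U=(\omega,|\omega|)$ and $\osc(Q)=\sum_{Q'}|Q'|\,|\av U{Q'}-\av UQ|$. For every power of two $\theta\in[R^{-1/4},\frac14]$ there is a circulation $\omega^Q$ in $Q$ with
\[
\int_Q|\omega-\av\omega Q-\omega^Q|=O\Big(\theta\int_Q|\omega|+\theta^{-1}\osc(Q)\Big).
\]
\end{lemma}

\begin{proof}
Scale $Q$ to unit size and write $\omega-\av\omega Q=\nabla^\perp u$ with $\int u=0$. Solving the Neumann problem by reflection gives a field $F$ with zero normal component, $\|F\|_{C^{1/2}}=O(1)$ and $\dv F=\mathrm{sign}\,u-\av{\mathrm{sign}\,u}Q$. Then $\int|u|=-\int\nabla u\cdot F$. Replacing $F$ by its averages on the subsquares shows that $\int|u|=O(\osc(Q)+R^{-1/2}\int|\omega|)$.

Take $\omega^Q=\nabla^\perp(\chi u)$, where $\chi$ rises from $0$ to $1$ across the boundary layer of width $\theta$. This layer is a union of subsquares, so the integral of $|\omega|$ over it is at most $4\theta\int|\omega|+\osc(Q)$. The error is at most $\int_{\text{layer}}|\nabla u|+O(\theta^{-1})\int|u|$.
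\end{proof}

\subsection{Some probabilistic tools}

We use two classical facts about a martingale $Z$ starting at $0$. Davis's inequality~\cite{Davis} states that $\E\max_i|Z_i|=O(\E(\sum_i|Z_{i+1}-Z_i|^2)^{1/2})$. Freedman's inequality~\cite{Freedman} applies to real $Z$ with increments bounded by $b$. It states that the probability that $|Z_i|\ge x$ while the conditional variances sum to at most $v$ is at most $2e^{-x^2/(2v+2bx)}$.

Let $H_a(z)=\sqrt{a^2+|z|^2}-a$. This function is convex and comparable to $\min(|z|^2/a,|z|)$.

\begin{lemma}\label{lem:huber}
Let $Z_0,\dots,Z_{i_0}$ be a vector martingale and $\iota\le i_0$ a stopping time. Let $a_i$ be adapted, with $\max(1,|Z_i|)\le a_i\le J^{O(1)}$ for $i<\iota$. Then
\[
\E\sum_{i<\iota}H_{a_i}(Z_{i+1}-Z_i)+\E\max_{i<\iota}|Z_i|\le1+O(\ell\,\E|Z_{i_0}|).
\]
\end{lemma}

\begin{proof}
If $|z|\le a$, then $H_a(z+d)-H_a(z)-\nabla H_a(z)\cdot d=\Omega(H_a(d))$. So the steps with $a_i\in(a/2,a]$ contribute $O(\E H_a(Z_{i_0}))=O(\E|Z_{i_0}|)$. Sum over the $O(\ell)$ powers of two $a$. For the maximum, integrate Doob's weak inequality from $1$ to $J^{O(1)}$.
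\end{proof}

For a functional $M$ on vector fields, put $M_\Sigma(w)=\E M(w+G)$, where $G\sim\N(0,\Sigma)$ is a \emph{constant} vector. Jensen's inequality lets one discard an independent, centered part of a random field. The next lemma discards a dependent part, at the price of changing $\Sigma$.

\begin{lemma}\label{lem:smooth}
Let $M$ be convex and $O(1)$-Lipschitz on $L^1(Q;\R^2)$. Let $\mathbf w=w_0+y+\eta_0+\eta_1$, where $w_0$ is a fixed field, $y,\eta_0$ are random constant vectors with $|y|\le\delta$, and $\eta_1$ is a random field. Put $w=\E[\mathbf w-y]$ and $B=\E[y\eta_0^T+\eta_0y^T]$. If $\Sigma\succeq s^2I$ and $\Sigma+B\succeq s^2I$, then $\E M_{\Sigma+B}(w+y)-\E M_\Sigma(\mathbf w)$ is at most a constant times
\[
\frac\delta s\,\E\|\eta_1\|_1+|Q|\Big(\frac{\delta^2}{s^2}+\frac{|\E y|}s\Big)\E|\eta_0|+|Q|\min\Big(\frac{|B|^2}{s^3},\frac{|B|}s\Big).
\]
\end{lemma}

\begin{proof}
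Choose subgradients of $M$ at $w+z$, measurably in $z\in\R^2$, and convolve them in $z$ with $\N(0,\Sigma)$. This gives subgradients $\pi(z)\in L^\infty$ of $M_\Sigma$ at $w+z$ with $\|\pi(z)-\pi(0)\|_\infty=O(|z|/s)$. Let $F(z)=M_\Sigma(w+z)$. Then $\nabla F=\int_Q\pi$, and the derivatives of $F$ of order $i+1$ are $O(|Q|s^{-i})$.

Let $\eta=\mathbf w-w-y$, which is $\eta_0+\eta_1$ centered. By convexity,
\[
\E M_\Sigma(\mathbf w)\ge\E F(y)+\E\int_Q(\pi(y)-\pi(0))\cdot\eta.
\]
The part coming from $\eta_1$ is $O(\frac\delta s\E\|\eta_1\|_1)$. By Taylor's formula, the part coming from $\eta_0$ is $\frac12B:\nabla^2F(0)$, up to the second error term. On the other hand, the heat equation along $\Sigma+tB$, $0\le t\le1$, gives $M_{\Sigma+B}(w+y)=F(y)+\frac12B:\nabla^2F(y)$, up to the third error term. Replacing $\nabla^2F(y)$ by $\nabla^2F(0)$ costs $O(|Q||B|\delta/s^2)$, and $|B|\le2\delta\,\E|\eta_0|$.
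\end{proof}

\section{What the samples reveal}

From each of $p$ and $q$, take a \emph{pilot} of $\mathrm{Poisson}(n)$ samples and $T=\sqrt R$ further \emph{batches}. Each batch consists of two independent halves of $\mathrm{Poisson}(n/2T)$ samples. Choose $t\in\{0,\dots,T-1\}$ uniformly. Let $\G$ consist of $t$, the pilot and the first $t$ batches. Put
\[
\bar f=\E[f\mid\G],\qquad g=f-\bar f,
\]
so that $\E\|g\|_*\le2A$. A subscript $c$ denotes a wavelet coefficient.

Let $\hat f$ be the unbiased histogram estimate of $f$ from the pilot. For $c$ of scale at most $J$, let $\hat\rho_c$ be the number of pilot samples in cells meeting the support of $\psi_c$, divided by $n|I_c|$. Define
\[
\rho_c=\E[\hat\rho_c\mid p,q],\qquad \sigma_c=\sqrt{1+\hat\rho_c},\qquad X_c=(f_c-\hat f_c)/\sigma_c.
\]
At each scale, $\sum_c|I_c|\,\E\sigma_c^2=O(1)$.

Given $(p,q)$, the error $f_c-\hat f_c$ is a centered Poisson sum with jumps $O(1)$ and variance $O(\rho_c)$. Also, $\hat\rho_c<\rho_c/2$ has probability at most $e^{-\rho_c/8}$. Hence $\|X_c\|_{L^i}=O(i^2)$ for all $i\ge1$. The same bound holds for $g_c/\sigma_c=X_c-\E[X_c\mid\G]$. Therefore
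\[
h_c=g_c\,\mathbf 1\{|g_c|\le K^3\sigma_c\}
\]
differs from $g_c$ with probability $e^{-\Omega(K^{3/2})}$, which is negligible.

\subsection{A tree of squares}

For an offset $o\in\{1,\dots,K^4\}$, let $j_0=0$ and $j_b=3r(o+(b-1)K^4)$ for $b\ge1$. Level $b$ of the \emph{tree} consists of the dyadic subsquares of $Q_0$ of side $2^{-j_b}$. The leaves are at the first level with $j_b-r>J$, so there are at most $J$ levels. From now on $P$ and $Q$ denote squares of the tree, and $\hat Q$ is the parent of $Q$. If a quantity is indexed by squares, its integral means the integral of its values at the leaves.

Let $\sigma_P$ be the maximum of $1$ and of those $\sigma_c$ with $I_c\supseteq P$, capped at $J$. Up to a constant, $\sigma^2-1$ is dominated by the maximal function of the pilot histograms. The weak $(1,1)$ inequality thus gives $\E\int\sigma=O(1)$.

Divide a non-leaf $P$ of level $b$ into $R^2$ equal squares, called \emph{windows}. We say that $c$ \emph{belongs to $P$} if
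\begin{itemize}
\item its scale $j$ satisfies $j\le J$ and $j_b+2r\le j<j_{b+1}-r$,
\item all the flows $\zeta_{c,D}$ are supported in the interior of one window of $P$, and
\item $\sigma_c\le\min(2\sigma_P,J)$.
\end{itemize}
Let $f^\circ=\bar f+\sum h_c\psi_c$, summed over the $c$ that belong to some square.

\begin{lemma}\label{lem:drop}
For some offset, $\E\|f-f^\circ\|_*=[-1]$.
\end{lemma}

\begin{proof}
We discard parts of $g$ in turn. The coarsest scaling-function term and each single scale have expected norm $O(1)$. A scale $j>J$ has norm $O(2^{-j}\sqrt n)$. So keeping only $2r\le j\le J$ costs $O(r)$. Replacing $g_c$ by $h_c$ has negligible cost. The wavelets with $\sigma_c>J$ cost $O(K^3\sum_c|I_c|\,\E\sigma_c^2/J)=O(K^3)$.

Each remaining scale lies in a gap $[j_b-r,j_b+2r)$, $b\ge1$, for exactly one offset. Let $w_o=\sum h_c\zeta_{c,I}$, summed over the gaps of offset $o$. By Cauchy--Schwarz, Khintchine's inequality and Lemma~\ref{lem:cz},
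\[
K^{-4}\sum_o\|w_o\|_1\le K^{-2}\int\Big(\sum_o|w_o|^2\Big)^{1/2}=O\Big(K^{-2}\,\E_\pm\Big\|\sum_o\pm w_o\Big\|_1\Big)=O(1+\|g\|_*/K).
\]
So the gaps of some fixed offset cost $[-1]$.

A fraction $O(R^{-1/2})$ of each scale fails the window condition, at negligible cost. Finally, suppose $2\sigma_P<\sigma_c\le J$. Then $\sigma_Q\ge\sigma_c>2\sigma_P$ for the children $Q\subset I_c$ of $P$. Along a branch such values grow geometrically, so these wavelets cost $K^{O(1)}\E\int\sigma$.
\end{proof}

Fix this offset. Let $\xi_{P,D}=\sum h_c\zeta_{c,D}$, summed over the $c$ belonging to $P$. Its divergence does not depend on $D$. For a child $Q$ of $P$, let $Y_Q=(Y_{Q,D})_{D\in\D}\in\R^m$ list the values of these fields at the center of $Q$, rounded to multiples of $1/R$. Lemma~\ref{lem:resp} gives
\begin{equation}\label{eq:Y}
|Y_Q|,\ |\xi_{P,D}|\le\tau_P:=K^{O(1)}\sigma_P,\qquad \sup_Q|\xi_{P,D}-Y_{Q,D}|=\negl.
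\end{equation}
Moreover, $D\xi_{P,D}$ is uniformly within $\negl$ of a gradient. Put $\Gamma_Q=\E[Y_QY_Q^T\mid\G]$.

\subsection{A central limit theorem}

\begin{definition}
A \emph{label} is a function of $(p,q,\G)$ with values in a fixed set of size $\exp(J^{O(1)})$.
\end{definition}

A label may say, for example, whether our estimate is too low. The next lemma shows that no label can noticeably change the first two moments of the $Y_Q$.

\begin{lemma}\label{lem:decor}
For every non-leaf $P$ and every label $\Theta$, the average over the children $Q$ of
\[
\E\big|\E[Y_Q\mid\G,\Theta]\big|+\E\big|\E[Y_QY_Q^T\mid\G,\Theta]-\Gamma_Q\big|
\]
is negligible.
\end{lemma}

\begin{proof}
We may assume that the windows are unions of cells, since otherwise nothing belongs to $P$. Let $Z_i$ be the part of batch $t+1$ in the $i$th window, and let $\G_i=(\G,Z_1,\dots,Z_{i-1})$. By the chain rule, the mutual informations $I_i=I(\Theta;Z_i\mid\G_i)$ sum to at most $J^{O(1)}$.

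Let $F$ be $X_c$ or $X_cX_{c'}$, for wavelets supported in window $i$. Estimate each factor from its own half of the batch. This gives a function $\hat F$ of $(\G,Z_i)$ with $\E[\hat F\mid p,q,\G_i]=F$ and $\E\hat F^2=O(T^2)$. Let $s$ be the sign of $\E[F\mid\G,\Theta]-\E[F\mid\G]$. The expected absolute value of this difference equals
\[
\E\,s\big(\hat F-\E[\hat F\mid\G_i]\big)+\E\,s\big(\E[F\mid\G_i]-\E[F\mid\G]\big).
\]
For two laws, comparison with the Hellinger distance gives $|\E_1\hat F-\E_2\hat F|^2\le2(\E_1\hat F^2+\E_2\hat F^2)\,\mathrm{KL}$. So the first term is $O(T\sqrt{I_i})$, whose average over the $R^2$ windows is at most $J^{O(1)}T/R$. The second term is bounded by the $L^2$ norm of the change in the posterior mean of $F$ caused by batch $t+1$. These changes are orthogonal and $t$ is uniform, so this is $O(T^{-1/2})$. Both bounds are negligible.

Up to a negligible error in $L^2$, we have $Y_Q=\sum_c\beta_c(X_c-\E[X_c\mid\G])$, summed over one window. The $\beta_c$ are determined by $\G$ and have deterministic bounds summing to $J^{O(1)}$. Also $|\E[X_c\mid\G]|\le K^3$ except with negligible probability. Expanding $Y_Q$ and $Y_QY_Q^T$ proves the lemma.
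\end{proof}

For $Q\subsetneq P$, let $Y_{P,Q}$ and $\Gamma_{P,Q}$ be the sums of $Y_{Q'}$ and $\Gamma_{Q'}$ over $Q\subseteq Q'\subsetneq P$.

\begin{lemma}\label{lem:clt}
Fix $P$ and a label $\Theta$.
\begin{enumerate}
\item[(a)] There are random $\epsilon_Q\ge0$, with $\sum_{Q\subsetneq P}|Q|\,\E\epsilon_Q=\negl\cdot|P|$, such that for all $u\ge1$,
\[
W_1\big(\Law(Y_{P,Q}\mid\G,\Theta),\,\N(0,\Gamma_{P,Q})\big)\le O\big(u\sqrt m+u^{-2}\tau_{\hat Q}\tr\Gamma_{P,Q}\big)+\epsilon_Q.
\]
\item[(b)] $\sum_{Q\subsetneq P}|Q|\,\Pr\big[\,|Y_{P,Q}|>m(\tr\Gamma_{P,Q}+\tau_{\hat Q}^2)^{1/2}\big]=\negl\cdot|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the summands from the top down. The label $\Theta$ together with the summands already revealed is again a label. By Lemma~\ref{lem:decor}, each summand $Y_{Q'}$ thus has conditional mean $0$ and second moment $\Gamma_{Q'}$, up to errors that are negligible on average. Let $\epsilon_Q$ be the conditional expectation, given $(\G,\Theta)$, of the sum of these errors along the branch, multiplied by a suitable $J^{O(1)}$.

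For (a), convolve a $1$-Lipschitz test function with $\N(0,u^2I)$. It changes by at most $u\sqrt m$, and its third derivative becomes $O(u^{-2})$. Replace the summands by independent Gaussians $\N(0,\Gamma_{Q'})$, starting with the last. The Taylor terms of orders one and two are absorbed in $\epsilon_Q$. Each remainder is $O(u^{-2}\tau_{\hat Q}\tr\Gamma_{Q'})$, up to the same errors.

For (b), the errors along the branch sum to at most $1$, except with a probability that is negligible on average. Apply Freedman's inequality to each coordinate at $x=K^2(\tr\Gamma_{P,Q}+\tau_{\hat Q}^2)^{1/2}$, and note that $2K^2\sqrt m\le m$.
\end{proof}

Let $S_Q^2=\tr\Gamma_{Q_0,Q}$, with $S_{Q_0}=0$. Apply (a) with a constant label and with $u$ a small multiple of $S_Q/\sqrt m$. This gives
\[
S_Q=O\big(\E[\,|Y_{Q_0,Q}|\mid\G]+m\tau_{\hat Q}+\epsilon_Q\big),
\]
which is trivially true if that $u$ is less than $1$. By \eqref{eq:Y} and Lemma~\ref{lem:cz}, there is a constant $C_1$ such that $\E\int S=[C_1]$.

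\section{Estimator}

Fix constants $C_1\ll C_2\ll C_3$, each sufficiently large in terms of the preceding one. Put
\[
\lambda_Q^2=K^{-2C_1}S_Q^2+K^{6C_3}\tau_Q^2,\qquad L=K^{4C_3}.
\]
Then $\lambda$ is nondecreasing along branches, $1\le\lambda\le J^{O(1)}$, and $\E\int\lambda=[0]$.

We now select the squares, called \emph{nodes}, at which the routing rule may change. The root is a node. From a non-leaf node $P$, follow each branch to the first square $Q'$ that is a leaf or has $\lambda_{Q'}^2>(1+K^{-2C_2})\lambda_P^2$. Call $Q'$ an \emph{end square}. Then descend a further $i(Q')<L$ levels. The squares reached are the \emph{successors} of $P$, and they are nodes too. We write $P\to Q$ for a successor $Q$.

If $Q'$ has fewer than $L$ levels below it, we descend to the leaves. Otherwise $i(Q')$ is a function of $\G$ that is chosen in Section~\ref{sec:analysis}. Thus $\G$ determines all the nodes. Each branch contains at most $k=O(K^{2C_2+1})$ of them.

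The squares from $P$ down to the parents of its end squares are \emph{used by $P$}. Non-leaf squares used by no node are \emph{skipped}. By \eqref{eq:Y},
\begin{equation}\label{eq:skip}
\E\sum_{P'\text{ skipped}}\|\xi_{P',I}\|_1\le kL\,\E\!\int\tau=K^{O(1)}.
\end{equation}
If $\hat Q$ is used by $P$, the stopping rule gives
\begin{equation}\label{eq:epoch}
\tau_{\hat Q}\le2K^{-3C_3}\lambda_P,\qquad(\tr\Gamma_{P,Q}+\tau_{\hat Q}^2)^{1/2}\le3K^{C_1-C_2}\lambda_P.
\end{equation}

For a successor $Q$ inside the end square $Q'$, put $Y^Q=Y_{P,Q'}$ and $\Gamma^Q=\Gamma_{P,Q'}$. Take $u=K^{-C_3}\lambda_P$ in Lemma~\ref{lem:clt}(a). For any labels $\Theta_P$, one for each square, we get
\begin{equation}\label{eq:dist}
\E\sum_{P\to Q}|Q|\,W_1\big(\Law(Y^Q\mid\G,\Theta_P),\N(0,\Gamma^Q)\big)\le O(k\sqrt m\,K^{-C_3})\,\E\!\int\lambda+\negl=[-4].
\end{equation}
For a probability vector $\nu$ on $\D$, write $Y^Q_\nu=\sum_D\nu_DY^Q_D\in\R^2$. The estimator for a known prior is as follows.

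\medskip
\noindent\texttt{Planar-EMD}$(\G)$
\begin{enumerate}
\item Find the nodes, and a flow $\bar v$ for $\bar f$ in $Q_0$ of cost at most $\|\bar f\|_*+1$.
\item For a leaf $Q$ and a field $w$ on $Q$, set $M(Q,w)=\int_Q\|w\|$.
\item For the other nodes, from the bottom up, set
\[
M(P,w)=\inf_{\phi,\nu}\ \sum_{Q:\,P\to Q}\E\big[M(Q,w+\phi+Y^Q_\nu)\mid\G\big].
\]
Here $\phi$ ranges over circulations in $P$, and $w,\phi,\nu$ are held fixed in the expectation.
\item Return $V=M(Q_0,\bar v)$.
\end{enumerate}

By induction, each $M(P,\cdot)$ is convex, and it is $1$-Lipschitz for the norm $\int_P\|w\|$.

\begin{proposition}\label{prop:up}
$\E(\|f\|_*-V)_+=[-1]$.
\end{proposition}

\begin{proof}
We run the program on the true data. Start with $w_{Q_0}=\bar v$. At a node $P$, choose $(\phi_P,\nu_P)$ within $|P|/k$ of the infimum for $w_P$. On each successor put $w_Q=w_P+\phi_P+Y^Q_{\nu_P}$.

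Let $\mathcal E$ be the event $\|f\|_*>V$. Let the label $\Theta_P$ consist of $\mathbf 1_{\mathcal E}$ and the vectors $Y_{P'}$ for $P'\supseteq P$. Together with $\G$, it determines $w_P,\phi_P$ and $\nu_P$. Apply \eqref{eq:dist} to these labels and to constant labels, and telescope over the nodes. Since $M$ is Lipschitz,
\[
\E\,\mathbf 1_{\mathcal E}\Big(\sum_{Q\text{ leaf}}\int_Q\|w_Q\|-V\Big)\le1+[-4].
\]
Now add up $\bar v$, all the $\phi_P$, the fields $\sum_D\nu_{P,D}\,\xi_{P',D}$ for $P'$ used by $P$, and the fields $\xi_{P',I}$ for skipped $P'$. The result is a flow for $f^\circ$. By \eqref{eq:Y} and \eqref{eq:skip}, its expected $L^1$ distance from the leaf fields is $K^{O(1)}$. Lemma~\ref{lem:drop} completes the proof.
\end{proof}

The other direction is proved in the next section.

\begin{proposition}\label{prop:down}
The depths $i(Q')$ can be chosen so that $\E V\le A+[-1]$.
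\end{proposition}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on the norm, with the following property. For all $n\ge16$ and $0<\gamma\le\frac12$ there is an estimator $\hat W$, using $n$ samples from each of two arbitrary distributions $p,q$ on $[0,\Delta]^2$, such that
\[
\E\,|\hat W-EMD(p,q)|\le\gamma\,EMD(p,q)+\frac{\Delta}{\sqrt n}\Big(\frac{\log\log n}\gamma\Big)^C.
\]
\end{theorem}

\begin{proof}
First consider the setting above. By the two propositions, for every finitely supported prior,
\[
\E\big|V-\|f\|_*\big|=\E V-A+2\,\E(\|f\|_*-V)_+\le C'A/K+K^{C'}
\]
with a constant $C'$. Take $K=\lceil C'\ell/\gamma\rceil$. If $K>J$ or $J$ is bounded, the empirical distributions already suffice, since their error is $O(\sqrt{J/n})$~\cite{BL}.

Averaging over the internal randomness and truncating, we may regard estimators as functions from the countable set of cell counts to a bounded interval. These form a compact convex set in the product topology. The quantity $\E|V-\|f\|_*|-\gamma A$ is convex and continuous in the estimator, and linear in the prior. By the minimax theorem~\cite{Fan}, one estimator makes it at most $K^{C'}$ for every pair $(p,q)$.

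In general, rescale $[0,\Delta]^2$ to $[\frac14,\frac34]^2$ and take the largest $J$ with $4^J\le n/8$. Averaging $p$ and $q$ over cells changes their distance by $O(\Delta/\sqrt n)$ and does not change the law of the counts. The Poisson sample sizes exceed $n$ with probability $e^{-\Omega(n)}$.
\end{proof}

\section{Comparison with the optimal flow}\label{sec:analysis}

In this section we prove Proposition~\ref{prop:down}. We cut a nearly optimal flow at the nodes. Then we use Lemma~\ref{lem:smooth} to replace each piece by a move available to the dynamic program.

\subsection{Cutting the flow}

Let $v$ be a flow for $f^\circ$ in $Q_0$ of cost at most $\|f^\circ\|_*+1$. Then
\[
\omega=v-\bar v-\sum_P\xi_{P,I}
\]
is a circulation in $Q_0$, and $\E\|\omega\|_1=[1]$ by Lemmas~\ref{lem:cz} and~\ref{lem:drop}. Note that $\omega$ does not depend on the nodes.

Choose $C_4$ so that always $J\max_P\tau_P\le J^{C_4}$. A square is \emph{light} if the averages of $|\omega|$ over it and over all its ancestors are at most $J^{C_4+2}$. A light non-leaf node is \emph{live}. The first node on a branch that is not live is \emph{final}. The final nodes partition $Q_0$.

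For a live $Q$, take $\omega^Q$ from Lemma~\ref{lem:local}, applied to the children of $Q$ with $\theta=\Theta(K^{-C_3})$. For a live root, take $\omega^{Q_0}=\omega$ instead. For a final $Q$, take $\omega^Q=0$. In all cases, put $e_Q=\omega-\av\omega Q-\omega^Q$ on $Q$.

\begin{lemma}\label{lem:cut}
The depths can be chosen so that $\E\sum_{Q\text{ live}}\|e_Q\|_1=[-4]$.
\end{lemma}

\begin{proof}
Working from the top down, let $i(Q')\in\{0,\dots,L-1\}$ minimize the expectation, given $\G$, of $\sum\osc(Q)$ over the light squares $Q$ at that depth below $Q'$.

Fix an outcome, and consider the end squares of one generation of nodes. They are disjoint, so each point lies in at most $L$ candidate squares. The averages of $U=(\omega,|\omega|)$ along the branch of a uniform point form a martingale. Apply Lemma~\ref{lem:huber} to it, stopped at the first square that is not light, and use $|z|=O(\sqrt L\,H_a(z)+a/\sqrt L)$. The sum of $\osc(Q)$ over all light candidates is then $O(\sqrt L\,(1+\ell\|\omega\|_1))$.

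Averaging over the $L$ depths, the chosen squares contribute $L^{-1/2}[2]$ in expectation. Over the $k$ generations, Lemma~\ref{lem:local} gives a total of $k\theta\,[1]+k\theta^{-1}L^{-1/2}[2]=[-4]$.
\end{proof}

Next we make the linear flows bounded. Put
\[
\alpha=6mK^{C_1-C_2},\qquad\delta_P=\alpha\lambda_P.
\]
Then $k\alpha^2=O(K^{C_0})$, where $C_0\ge0$ \emph{does not depend on $C_2$}. We take $C_2$ so large that $\alpha\le K^{-C_0-12}$.

Call a square $P'$ used by $P$ \emph{active} if $|Y_{P,P''}|\le\delta_P/2$ whenever $P'\subseteq P''\subsetneq P$. Let $\xi^P_D$ be the sum of $\xi_{P',D}$ over the active squares used by $P$. Let $y^Q$ be the corresponding part of $Y^Q$. Then $|y^Q|\le\delta_P$, and $\xi^P_D=y^Q_D+\negl$ on $Q$. By Lemma~\ref{lem:clt}(b) and \eqref{eq:epoch}, the inactive squares have negligible expected total area. In particular, \eqref{eq:dist} also holds with $y^Q$ in place of $Y^Q$.

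Let $\xi^*$ be the sum of $\xi^P_I$ over all non-leaf nodes. By Lemma~\ref{lem:cz}, $\E\|\xi^*\|_1=[1]$. For live and final nodes define
\[
z_Q=\av{\omega+\xi^*}Q,\qquad w_Q=\bar v+z_Q+e_Q.
\]
From now on, $P\to Q$ ranges over live $P$ only, and $d_Q=z_Q-z_P$. The fields $\xi_{P',I}$ with $P'\subseteq Q$ have average zero on $Q$. Those with $P'\supsetneq Q$ are constant on $Q$ up to $\negl$. Hence, on $Q$,
\begin{equation}\label{eq:step}
d_Q=\av{\omega^P+e_P}Q+y^Q_I+\negl,\qquad w_Q=w_P+y^Q_I+\omega^P-\omega^Q+\negl.
\end{equation}

For live $P$, let $a_P$ be the least power of two that is at least $\lambda_{P'}$ and $|z_{P'}|$ for all nodes $P'\supseteq P$. Then $a_P\le J^{O(1)}$ and $\delta_P\le\alpha a_P$. Let $a^*(x)$ be the largest $a_P$ with $x\in P$, or $0$ if there is none. For each outcome, the $z_Q$ along the branch of a uniform point form a martingale. So Lemma~\ref{lem:huber} gives
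\begin{equation}\label{eq:budget}
\E\!\int a^*=[2],\qquad\E\sum_{P\to Q}|Q|\,H_{a_P}(d_Q)=[2].
\end{equation}

Let the label $\Theta_P$ record which squares $P'\supseteq P$ are live nodes. For each of these it also records $a_{P'}$, and $z_{P'}$ rounded to multiples of $1/R$. Write $\E_P=\E[\,\cdot\mid\G,\Theta_P]$, and put $\eta_Q=\E_P|d_Q|+\delta_P$. By Jensen's inequality and the bound on $k\alpha^2$,
\begin{equation}\label{eq:eta}
\E\sum_{P\to Q}|Q|\,H_{a_P}(\eta_Q)=[C_0+2].
\end{equation}

\subsection{Choosing the linear rule}

We will replace the true increment $d_Q$ by $y^Q_\nu$. The matrix that Lemma~\ref{lem:smooth} attaches to this replacement is
\[
B_Q(\nu)=\E_P\big[y^Q_\nu(d_Q-y^Q_\nu)^T+(d_Q-y^Q_\nu)(y^Q_\nu)^T\big].
\]
Let $\bar B_P(\nu)$ be its average over the successors of $P$, weighted by area.

\begin{lemma}\label{lem:nu}
There are $\nu_P$ and $\kappa_P\ge0$, determined by $(\G,\Theta_P)$, such that
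\[
\bar B_P(\nu_P)\succeq-\kappa_PI,\qquad\E\sum_{P\text{ live}}|P|\,\kappa_P/a_P=[-4].
\]
\end{lemma}

\begin{proof}
Let $\Eb$ denote $\E_P$ combined with the average over successors. Put
\[
\mu=\Eb\min(|d|^2,\delta_P|d|),\qquad\epsilon=\delta_P\,\E_P\|e_P\|_1/|P|+\negl.
\]
Fix $D\in\D$ and write $y=y^Q_D$. By \eqref{eq:step}, $d_Q-y$ is, up to $\negl$, the average over $Q$ of $e_P$ plus the circulation $\omega^P+\xi^P_I-\xi^P_D$. Since $P$ is light, this circulation has $L^1$ norm at most $J^{O(1)}|P|$. The field $Dy$ is uniformly within $\negl$ of a gradient, and gradients are orthogonal to circulations. Therefore
\[
D:\bar B_P(D)=2\,\Eb\,y\cdot D(d-y)=O(\epsilon).
\]
We have $I/\Lambda\preceq D\preceq2I$, and $|y||d|\le|y|^2/4\Lambda+\Lambda\min(|d|^2,\delta_P|d|)$. It follows that $\Eb|y|^2$, and then $|\bar B_P(D)|$, are $O(\Lambda^2(\mu+\epsilon))$. Also $\tr\bar B_P(D)=2\,\Eb\,y\cdot(d-y)\le2\mu$.

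Given $X\succeq0$ of trace one, choose $D$ with $X=D-I/\Lambda+O(\Lambda^{-3})$. The three bounds give $X:\bar B_P(D)\ge-\kappa_P$, where $\kappa_P=O(\mu/\Lambda+\epsilon)$. By the minimax theorem, some $\nu$ satisfies $\sum_D\nu_D\bar B_P(D)\succeq-\kappa_PI$. The map $\nu\mapsto\bar B_P(\nu)$ is concave in the semidefinite order, so $\bar B_P(\nu)\succeq-\kappa_PI$ as well.

Finally, $\mu/a_P=O(\Eb H_{a_P}(d))$ and $\Lambda=K^6$. The bound on the $\kappa_P$ follows from \eqref{eq:budget} and Lemma~\ref{lem:cut}.
\end{proof}

Write $B_Q=B_Q(\nu_P)$ and $\bar B_P=\bar B_P(\nu_P)$. Only the average $\bar B_P$ is controlled from below. The deviations $B_Q-\bar B_P$, however, are martingale differences along a branch, so we can store them cheaply in the covariance of the smoothing Gaussian.

Let $s_P=K^{-3}a_P$. Start with $N_{Q_0}=\Sigma_{Q_0}=0$, and for $P\to Q$ set
\[
N_Q=N_P-(B_Q-\bar B_P),\qquad
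\Sigma_Q=N_Q+\Big(\max_{Q'\supseteq Q}|N_{Q'}|+\sum_{P'\supseteq P}\kappa_{P'}+s_P^2\Big)I,
\]
where $Q'$ and $P'$ range over nodes. Both matrices are determined by $(\G,\Theta_P)$. Since $N_Q+B_Q\succeq N_P-\kappa_PI$, and $s_P$ is nondecreasing along branches,
\begin{equation}\label{eq:order}
\Sigma_Q+B_Q\succeq\Sigma_P,\qquad\Sigma_Q\succeq s_P^2I,\qquad\Sigma_Q+B_Q\succeq s_P^2I.
\end{equation}

\begin{lemma}\label{lem:final}
$\E\sum_{Q\text{ final}}M_{\Sigma_Q}(Q,w_Q)\le A+[-1]$.
\end{lemma}

\begin{proof}
Along the branch of a uniform point, the sums of $(B_Q-\bar B_P)/a_P$ form a martingale. Let $Z^*$ be its largest norm. Since $a_P$ is nondecreasing, summation by parts gives $\max|N_Q|\le2a^*Z^*$. We have $|B_Q|/a_P\le2\alpha\eta_Q$, and along a branch
\[
\Big(\sum\eta_Q^2\Big)^{1/2}=O\Big(a^*+\sum H_{a_P}(\eta_Q)\Big).
\]
The terms $\bar B_P$ are handled in the same way, using Jensen's inequality. So Davis's inequality, \eqref{eq:budget} and \eqref{eq:eta} give $\E\int Z^*=\alpha\,[C_0+2]\le[-4]$. At a final node,
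\[
\sqrt{\tr\Sigma_Q}=O\Big(K^{-3}a^*+K^3\Big(Z^*+\sum_{P\supsetneq Q}\kappa_P/a_P\Big)\Big).
\]
Thus removing the smoothing costs $[-1]$ in total.

On a final leaf, $w_Q-v$ consists of skipped fields, inactive fields and a negligible term. By \eqref{eq:skip}, their expected total cost is $K^{O(1)}$. The other final nodes are not light, so their total area is at most $J^{-C_4-2}\|\omega\|_1$. On such a node $|w_Q-v|=O(J^{C_4})$, and taking every $\phi$ to be zero gives $M(Q,w_Q)\le\int_Q\|v\|+O(J^{C_4}|Q|)$. These nodes therefore add $J^{-2}[1]\le[-1]$. Finally, $\E\int\|v\|\le A+[-1]$ by Lemma~\ref{lem:drop}.
\end{proof}

\subsection{Summing the errors}

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Fix a live $P$ and a value of $(\G,\Theta_P)$. Write $\nu=\nu_P$ and $y=y^Q_\nu$. Replacing $w_P$ by $\E_Pw_P$ changes $\E_PM_{\Sigma_P}(P,w_P)$ by $O(\E_P\|e_P\|_1)+\negl\cdot|P|$.

For each value of the Gaussian shift, bound the infimum defining $M(P,\cdot)$ by using $\nu$ and the circulation
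\[
\phi=\E_P\Big[\omega^P-\sum_{Q:\,P\to Q}\omega^Q+\xi^P_I-\sum_D\nu_D\xi^P_D\Big].
\]
By \eqref{eq:step}, $\E_Pw_P+\phi=\E_P[w_Q-y]+\negl$ on $Q$. Next replace the law of $Y^Q_\nu$ given $\G$ by the law of $y$ given $(\G,\Theta_P)$. This yields
\[
\E_PM_{\Sigma_P}(P,w_P)\le\sum_Q\E_PM_{\Sigma_P}\big(Q,\E_P[w_Q-y]+y\big)+\mathrm{err}_P,
\]
where $\E\sum_P\mathrm{err}_P=[-4]$ by \eqref{eq:dist} and Lemma~\ref{lem:cut}.

By convexity and \eqref{eq:order}, the right side only grows when $\Sigma_P$ is replaced by $\Sigma_Q+B_Q$. Now apply Lemma~\ref{lem:smooth} with $s=s_P$, $\delta=\delta_P$ and
\[
\mathbf w=w_Q,\qquad\eta_0=d_Q-y,\qquad\eta_1=e_Q+z_P-\E_Pz_P.
\]
It bounds the term of $Q$ by $\E_PM_{\Sigma_Q}(Q,w_Q)$ plus an error. To estimate the error, use $\delta_P\le\min(\alpha a_P,\eta_Q)$, $\E_P|\eta_0|\le\eta_Q$ and $|B_Q|\le2\delta_P\eta_Q$. Treating the cases $\eta_Q\le a_P$ and $\eta_Q>a_P$ separately, we find that it is
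\[
O\Big(\alpha K^3\,\E_P\|e_Q\|_1+\alpha K^9|Q|\,H_{a_P}(\eta_Q)+K^3|Q|\,|\E_Py|\Big)+\negl\cdot|Q|.
\]
Each of the three terms has expected total $[-1]$:
\begin{itemize}
\item for the first, use Lemma~\ref{lem:cut} and $\sum_{Q\text{ final}}\|e_Q\|_1\le2\|\omega\|_1$;
\item for the second, use \eqref{eq:eta} and $\alpha\le K^{-C_0-12}$;
\item for the third, use \eqref{eq:dist}, since the Gaussians there are centered.
\end{itemize}

At the root, $\Sigma_{Q_0}=0$ and $w_{Q_0}-\bar v$ is a circulation, so $M_{\Sigma_{Q_0}}(Q_0,w_{Q_0})=V$. Telescoping over the live nodes gives $\E V\le\E\sum_{Q\text{ final}}M_{\Sigma_Q}(Q,w_Q)+[-1]$. Lemma~\ref{lem:final} completes the proof.
\end{proof}

\section{Tolerant tester and multiplicative estimation}

Theorem~\ref{thm:main} gives the two algorithms promised in the introduction. Let $p,q$ be distributions on $[0,\Delta]^2$, let $W=EMD(p,q)$, and let $0<\gamma\le\frac12$. Put
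\[
n_\gamma(x)=(\Delta/x)^2\big(\gamma^{-1}\log\log(16+\Delta/x)\big)^{C}
\]
for a sufficiently large constant $C$.

\begin{theorem}\label{thm:test}
For $0<\eps\le\Delta$, there is a tester that takes $n_\gamma(\eps)$ samples and, with probability at least $2/3$, accepts if $W\le\eps$ and rejects if $W\ge(1+\gamma)\eps$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with parameter $\gamma/20$. With this many samples, its additive term is at most $\gamma\eps/20$. By Markov's inequality, $|\hat W-W|\le\frac{3\gamma}{20}(W+\eps)$ with probability at least $2/3$. Accept if $\hat W\le(1+\gamma/2)\eps$.
\end{proof}

As observed in~\cite{DNNR}, no fixed number of samples gives a purely multiplicative approximation. An algorithm that decides for itself when to stop can give one.

\begin{theorem}\label{thm:seq}
There is an algorithm that, whenever $W>0$, with probability at least $2/3$ stops within $n_\gamma(W)$ samples and outputs a value in $[(1-\gamma)W,(1+\gamma)W]$.
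\end{theorem}

\begin{proof}
In round $i=2,3,\dots$, let $\hat W_i$ be the median of $O(\log i)$ independent runs of the estimator, each with $4^i$ samples and parameter $\gamma/12$. With probability at least $2/3$, every round satisfies
\[
|\hat W_i-W|\le\gamma W/4+\epsilon_i,\qquad\epsilon_i=\Delta2^{-i}\big(\gamma^{-1}\log(i+2)\big)^{O(1)}.
\]
Output $\hat W_i$ as soon as $\hat W_i\ge4\epsilon_i/\gamma$. This condition forces $\epsilon_i\le\gamma W/2$, so the output is accurate. It holds once $\epsilon_i\le\gamma W/8$, which gives the sample bound.
\end{proof}

\section{Lower bounds}

The two-point bound $\Omega((\Delta/\eps)^2)$ of~\cite{DNNR} shows that Theorem~\ref{thm:test} is optimal up to its $\log\log$ factor. In Theorem~\ref{thm:seq}, such a factor is unavoidable. This is Farrell's phenomenon for sequential tests~\cite{Farrell}, and we include the short argument.

\begin{theorem}\label{thm:lower}
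Suppose that for every $W>0$, with probability at least $2/3$, an algorithm stops within $n(W)$ samples and outputs a value in $[W/2,2W]$. Then $n(W)=\Omega((\Delta/W)^2\log\log(\Delta/W))$ along a sequence $W\to0$.
\end{theorem}

\begin{proof}
Use two corners of the square, and scale their distance to $1$. Let $q$ be uniform on them. Let $p_i$ have masses $\frac12\pm\eps_i$, where $\eps_i=8^{-i}$, so that $EMD(p_i,q)=\eps_i$. Let $\mathcal E_i$ be the event that the algorithm stops within $n(\eps_i)$ samples with output in $[\eps_i/2,2\eps_i]$. These events are disjoint.

Since $\mathrm{KL}(p_i\|q)\le4\eps_i^2$, the data processing inequality shows that $\mathcal E_i$ has probability at least $2^{-3/2}\exp(-6\,n(\eps_i)\eps_i^2)$ when $p=q$. These probabilities sum to at most $1$. Hence $6\,n(\eps_i)\eps_i^2>\ln i$ for infinitely many $i$.
\end{proof}

\end{document}
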